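\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\let\phi=\varphi
\let\epsilon=\varepsilon
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Nonlocal symmetries of the Pavlov-Mikhalev equation]{On nonlocal
  symmetries of the two-component Pavlov-Mikhalev equation\\ and of related
  self-dual systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Nonlocal symmetries of a multi-dimensional equation are usually computed in
  a covering chosen in advance. We describe their shadows in all \emph{tame}
  coverings at once, with no bound on the jet order, for a class of equations
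  \begin{equation*}
    U_{yz}-U_{xt}+[U_x,U_z]=0.
  \end{equation*}
  The class contains the two-component Pavlov-Mikhalev equation, the
  self-dual Yang-Mills equation and the second heavenly equation. Any tower
  built from two-component conservation laws, Lax pairs and finite-dimensional
  coverings is tame. We prove that every shadow comes from a unique
  infinitesimal transformation of the Lax pair which is rational in the
  spectral parameter. For the two-component Pavlov-Mikhalev equation this
  gives one residue formula for all shadows. Modulo residues of wave
  functions, they form exactly three hierarchies, one of which is produced by
  the Gelfand-Fuks cocycle. We also find all recursion operators of this
  equation in tame coverings and explain the queer ones.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In~\cite{K}, Krasil'shchik studied the system
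\begin{equation}\label{eq:PM}
  \begin{array}{l}
    u_{yy}=u_{xt}-u_xu_{xy}+u_yu_{xx},\\[3pt]
    v_{yy}=v_{xt}-u_xv_{xy}-2v_yu_{xx}+2v_xu_{xy}+u_yv_{xx},
  \end{array}
\end{equation}
the cotangent extension of the Pavlov-Mikhalev equation~\cite{Mikh,Pav}. He
listed its local symmetries $\phi_1,\dots,\phi_{18}$ and found two hereditary
recursion operators, twelve degenerate (``queer'') ones, and ten nonlocal
shadows obtained by their action. The operators came from a computer search in
second jet order and in particular coverings. Here we remove both restrictions
and describe all shadows and all recursion operators. Our assumption on the
covering, tameness, is made to exclude objects like the general solution of
the linearized equation; see Section~\ref{sec:sharp}.

The closest earlier results concern fixed coverings or explicit constructions.
For the scalar Pavlov-Mikhalev equation, the algebras of nonlocal symmetries
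in two coverings derived from the Lax pair are described in~\cite{BKMV2}.
Shadows built from wave functions appear in~\cite{Mor,Ser}, and their analogs
for densities of any weight in~\cite{Bog}. Higher symmetries of cotangent
equations were found in~\cite{BKMV1}, and the reason for their existence is
asked for in~\cite{KM}. The Lie algebra behind~\eqref{eq:PM} comes
from~\cite{OR}. For the self-dual Yang-Mills equation, hidden symmetries are
constructed in~\cite{UN,PP} and described in~\cite{Iv,Pop} by \v{C}ech
cohomology, as transformations of the solution space. To our knowledge, the
shadows that can live in an unspecified covering have not been determined for
any of these equations.

We prove two main results. Theorem~\ref{thm:main} applies to a whole class of
self-dual systems. It attaches to every shadow a unique derivation of the
gauge algebra and a unique vector field in the spectral parameter~$\lambda$,
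both rational in~$\lambda$. Theorem~\ref{thm:res} turns this into an explicit
formula for all shadows of~\eqref{eq:PM}. The argument runs as follows:
\begin{itemize}
\item Linearize nonlocal functions along a generic solution of the Lax pair.
  The result is a pseudodifferential operator rational in~$\lambda$.
\item Linearize once more, with a second parameter~$\mu$. The result has no
  pole at $\mu=\lambda$.
\item Compute the same second linearization from the defining equation of a
  shadow, and equate its polar part to zero.
\item Classify the derivations of the gauge algebra and take residues.
\end{itemize}
Passing from a symmetry to a pseudodifferential operator is an idea of the
formal symmetry approach, cf.~\cite{MY}. The two-parameter
formula~\eqref{eq:ext} is the classical action of hidden symmetries on wave
functions, cf.~\cite{UN}.

Section~\ref{sec:basic} fixes the setting. The first three steps are carried
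out in Sections~\ref{sec:symb} and~\ref{sec:lax}, and the last one in
Section~\ref{sec:PM}. Recursion operators are treated in
Section~\ref{sec:rec}. Section~\ref{sec:disc} deals with Lie brackets, the
Yang-Mills case and the scope of the results. Our hypotheses are checked for
the examples in Appendix~\ref{sec:app}.

\section{Preliminaries and notation}\label{sec:basic}

We use the language of~\cite{AMS,KV} and work in the complex analytic
category, in a coordinate polydisc which is shrunk when necessary.

\subsection{Coverings and shadows}

Let $\tilde{\mathcal{E}}\to\mathcal{E}$ be a covering over an equation with
unknowns $U=(U^1,\dots,U^m)$. Denote by~$K$ the field of meromorphic functions
on~$\tilde{\mathcal{E}}$, each depending on finitely many coordinates. Let
$\Bbbk\subset K$ be the subfield annihilated by all total derivatives, and
let~$\mathcal{D}$ be the ring of scalar operators in total derivatives with
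coefficients in~$K$. Subscripts $x,y,z,t$ denote total derivatives.

Cartan $1$-forms make up a left $\mathcal{D}$-module~$\Lambda$, and the Cartan
differential $d_v\colon K\to\Lambda$ commutes with total derivatives. Let
$M\subset\Lambda$ be the submodule generated by the forms~$d_vU^j$. A
\emph{shadow} is a column $\phi\in K^m$ with $\ell\phi=0$, where~$\ell$ is the
linearization of~$\mathcal{E}$. Every nonlocal symmetry has a shadow.

\subsection{Equations}

Let $x^1,\dots,x^d,y,t$ be independent variables. Put $x=x^1$ and let~$z$
stand either for~$y$ or for~$x^2$. Let~$\mathfrak{g}$ be a Lie algebra
structure on $m$-columns of functions, given by a bidifferential operator in
$x^1,\dots,x^d$ with constant coefficients. Square brackets mean this bracket
for columns and the commutator for operators. The equation~$\mathcal{E}$ is
\begin{equation}\label{eq:E}
  U_{yz}-U_{xt}+[U_x,U_z]=0.
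\end{equation}
It expresses~$U_{xt}$ through derivatives free of~$t$. So the derivatives
of~$U$ that do not involve both~$x$ and~$t$ are internal coordinates, and
$\ell\,d_vU=0$ are defining relations of~$M$.

Set $\nabla_1=D_y+\ad U_x$, $\nabla_2=D_t+\ad U_z$ and
\begin{equation*}
  L_1=\nabla_1-\lambda D_x,\qquad L_2=\nabla_2-\lambda D_z.
\end{equation*}
These operators are derivations of the bracket, and on~$\mathcal{E}$
\begin{equation}\label{eq:ell}
  [L_1,L_2]=0,\qquad \ell=D_zL_1-D_xL_2=L_1D_z-L_2D_x
\end{equation}
for every~$\lambda$. The variation of the operator~$\ell$ in a direction~$f$
is $\beta(f,\cdot)$, where
\begin{equation}\label{eq:beta}
  \beta(f,g)=[f_x,g_z]-[f_z,g_x]=D_z[f_x,g]-D_x[f_z,g]=\beta(g,f).
\end{equation}

A \emph{pseudodifferential operator} is a formal sum $\sum_{j\le j_0}a_j(\xi)$,
where~$a_j$ is a rational function of $\xi=(\xi_1,\dots,\xi_d)$
over~$K(\lambda)$, homogeneous of degree~$j$. Here~$\xi_k$ stands
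for~$D_{x^k}$, and
$a\circ b=\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha a\,D^\alpha b$. These
operators form a skew field. Let~$\mathcal{P}$ be the ring of $m\times m$
matrices over it.

Let~$f$ be a column of differential indeterminates. We assume throughout:
\begin{enumerate}
\item[(A)] There are integers $n_1,\dots,n_m$ and a vector field
  $\chi(f)=\sum\chi^k(f)D_{x^k}$, whose coefficients are linear differential
  polynomials in~$f$, such that the $(i,j)$ entry of
  $\ad f-\chi(f)\,\mathrm{Id}$ has order at most $n_i-n_j$.
\item[(B)] Any element of~$\mathcal{P}$ commuting with~$\ad f$ is the
  multiplication by a scalar function.
\item[(C)] Either the components of~$f$, or those of both $f_{x^1}$
  and~$f_{x^2}$, are $\mathbb{C}$-linear combinations of the coefficients
  of~$\ad f$.
\end{enumerate}
These conditions hold in the following cases (Appendix~\ref{sec:app}).
\begin{enumerate}
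\item Vector fields on a line extended by quadratic differentials:
  \begin{equation}\label{eq:ad}
    \ad f=\begin{pmatrix}
      f^uD-D(f^u)&0\\ -2f^vD-D(f^v)&f^uD+2D(f^u)
    \end{pmatrix},\qquad D=D_{x^k}.
  \end{equation}
  For $d=1$, $z=y$, this gives~\eqref{eq:PM}. For $z=x^2$ it gives the
  two-component extensions of the reduced quasi-classical self-dual
  Yang-Mills equation ($d=2$, $k=1$) and of the 5D Mart\'{\i}nez
  Alonso-Shabat equation ($d=k=3$).
\item The upper left entry of~\eqref{eq:ad}, which gives the three
  corresponding scalar equations.
\item The Poisson bracket in $x$ and $z=x^2$, which gives the second heavenly
  equation.
\item A finite-dimensional simple Lie algebra, which gives potential forms of
  the self-dual Yang-Mills equation ($d=2$, $z=x^2$) and of Ward's chiral
  model ($d=1$, $z=y$).
\end{enumerate}

\subsection{Tame coverings}\label{sec:tame}

Let $\eta$, $\tau$, $\zeta$ be the symbols of $D_y$, $D_t$, $D_z$, so
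that~$\zeta$ is $\eta$ or~$\xi_2$. The characteristic quadric
of~\eqref{eq:E} is given by the irreducible polynomial
\begin{equation*}
  \sigma=\zeta\,(\eta+\chi(U_x)\cdot\xi)-\xi_1(\tau+\chi(U_z)\cdot\xi).
\end{equation*}
Let $\mathcal{S}\subset\mathcal{D}$ be the multiplicative set of operators
whose principal symbol is not divisible by~$\sigma$. An element of a
$\mathcal{D}$-module is called \emph{torsion} if some $s\in\mathcal{S}$
annihilates it. A covering is \emph{tame} if all elements of $\Lambda/M$ are
torsion.

\begin{lemma}\label{lem:ore}
  If the characteristic variety of a finitely generated $\mathcal{D}$-module
  does not contain the quadric $\sigma=0$, then all elements of the module are
  torsion. In particular, $\mathcal{S}$ is a left Ore set.
\end{lemma}

\begin{proof}
  The characteristic variety does not depend on a good filtration, and that of
  a submodule lies in that of the module~\cite{Bj}. Let~$I$ be the annihilator
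  of an element. Since $\mathcal{D}/I$ is a submodule, the principal symbols
  of the elements of~$I$ are not all divisible by~$\sigma$. For the Ore
  condition, apply this to $\mathcal{D}/\mathcal{D}s$, $s\in\mathcal{S}$.
\end{proof}

Hence torsion elements form a submodule, and tameness can be checked step by
step. Suppose that the nonlocal variables, with their derivatives, are
introduced in finite groups $w=(w^1,\dots,w^r)$. Let each group obey, among
other relations, a system $X(w^\alpha)=F^\alpha$. Here~$X$ is a nonzero linear
combination of total derivatives, and both~$F^\alpha$ and the coefficients
of~$X$ depend on~$w$ and on earlier variables. Modulo the earlier forms, the
forms~$d_vw^\alpha$ generate a module whose characteristic variety lies in a
hyperplane. So the covering is tame. This applies to finite-dimensional
coverings, to coverings associated with two-component conservation laws, to
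the Lax pairs of the examples above, and to any tower of these. All coverings
over~\eqref{eq:PM} in which~\cite{K} finds nonlocal shadows are of this kind,
and so are the extensions of the tangent equation used there.

\section{Symbols of nonlocal functions}\label{sec:symb}

From now on, the covering is tame.

\subsection{One spectral parameter}

Let $\Psi=(\Psi^1,\dots,\Psi^m)$ be formal symbols, and let~$W$ be the space
of expressions $\sum A_j\Psi^j$ with scalar pseudodifferential
operators~$A_j$. Thus $W^m=\mathcal{P}\Psi$. Total derivatives act on~$W$ by
the Leibniz rule, with $\Psi_y$ and~$\Psi_t$ eliminated by means of
\begin{equation*}
  L_1\Psi=L_2\Psi=0.
\end{equation*}
By~\eqref{eq:ell}, $W$ is a $\mathcal{D}$-module and $\ell\Psi=0$.

Give $A\Psi^j$ the order $\ord A+n_j$. By~(A), an operator of order~$r$
from~$\mathcal{D}$ raises this order by at most~$r$. It multiplies the leading
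term by its principal symbol evaluated at
\begin{equation}\label{eq:par}
  \eta=\lambda\xi_1-\chi(U_x)\cdot\xi,\qquad
  \tau=\lambda\zeta-\chi(U_z)\cdot\xi.
\end{equation}
This is a birational parametrization of the quadric. Hence every
$s\in\mathcal{S}$ acts bijectively on leading terms, and so on~$W$.

\begin{proposition}\label{prop:rho}
  Let $N\supset M$ be a $\mathcal{D}$-module such that $N/M$ is torsion. There
  is a unique homomorphism $\rho\colon N\to W$ with $\rho(d_vU)=\Psi$. Its
  kernel consists of the torsion elements of~$N$.
\end{proposition}

\begin{proof}
  Since $\ell\Psi=0$, the map is defined on~$M$. Give $D^\alpha d_vU^j$ the
  order $|\alpha|+n_j$. By~(A), the $i$th row of $\ell\,d_vU$ has the leading
  term $\sigma\,d_vU^i$. So a nonzero element of~$M$ has a representative
  whose leading term is not divisible by~$\sigma$, and its image in~$W$ is
  nonzero. Both claims now follow from
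  $\mathcal{S}^{-1}M=\mathcal{S}^{-1}N$ and $\mathcal{S}^{-1}W=W$.
\end{proof}

Take $N=\Lambda$ and write $\rho w$ for $\rho(d_vw)$. We obtain a derivation
$\rho\colon K\to W$ that commutes with total derivatives and sends~$U$
to~$\Psi$.

\subsection{Two spectral parameters}

Take a second copy of this construction, with $\mu,\xi'$ in place
of~$\lambda,\xi$, and mark its objects by a prime. With
$\epsilon=\mu-\lambda$, we have
\begin{equation}\label{eq:eps}
  L_1=L_1'+\epsilon D_x,\quad L_2=L_2'+\epsilon D_z,\qquad
  L_1\Psi'=\epsilon\Psi'_x,\quad L_2\Psi'=\epsilon\Psi'_z.
\end{equation}
Let~$\mathcal{B}$ be the $\mathcal{P}$-bimodule of matrix pseudodifferential
operators with coefficients in~$W'$. More precisely, each $\xi$-homogeneous
component of an entry is a series of terms $b\,\Psi'^j$ of decreasing degree
in~$\xi'$, with bihomogeneous $b\in K(\lambda,\mu,\xi,\xi')$. For example,
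$\ad\Psi'\in\mathcal{B}$.

Setting $\rho'\lambda=\rho'\xi=0$, we extend~$\rho'$ to a derivation
$\mathcal{P}\to\mathcal{B}$. Every denominator in~$\rho'A$ is a product of a
polynomial in $(\lambda,\xi)$ and a polynomial in $(\mu,\xi')$. Therefore
\begin{equation}\label{eq:reg}
  \rho'A\text{ has no pole at }\epsilon=0\text{ for any }A\in\mathcal{P}.
\end{equation}
Give a term of degree~$k$ in~$\xi$ in the $(i,j)$ entry of a matrix the order
$k-n_i+n_j$. By~(A), the maps $[L_1,\cdot\,]$ and $[L_2,\cdot\,]$ do not raise
this order on~$\mathcal{P}$ or on~$\mathcal{B}$.

\begin{lemma}\label{lem:inj}
  Let $B\in\mathcal{B}$. If $[L_1,B]=0$ or $\ell(B\Psi)=0$, then $B=0$.
\end{lemma}

\begin{proof}
  Suppose $B\ne0$. Let~$b$ be its part of highest order in~$\xi$, and
  let~$b_0$ be the leading term of~$b$ with respect to the order in~$W'$.
  By~(A), the part of $[L_1,B]$ of the same order in~$\xi$ is
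  $(D_y-\lambda D_x+\chi(U_x))b$ plus terms in which no total derivative acts
  on~$b$. The latter do not raise the order in~$W'$. By the primed copy
  of~\eqref{eq:par}, the leading term of $[L_1,B]$ is thus
  $\epsilon\xi_1'b_0\neq0$. Likewise, that of $[L_2,B]$ is
  $\epsilon\zeta'b_0$. Consequently,
  $\ell(B\Psi)=D_z([L_1,B]\Psi)-D_x([L_2,B]\Psi)$ has the leading term
  $\epsilon(\zeta\xi_1'-\xi_1\zeta')b_0\ne0$.
\end{proof}

\section{Shadows and the Lax pair}\label{sec:lax}

Let~$\mathcal{Z}$ be the set of all $c\in K(\lambda)$ that commute with
$\ad f$ and satisfy
\begin{equation}\label{eq:Z}
  c_y=\lambda c_x,\qquad c_t=\lambda c_z.
\end{equation}
By skew-symmetry of the bracket, $c\ad f=\ad(cf)$ for such~$c$.

\begin{proposition}\label{prop:hom}
  Let $C\in\mathcal{P}$. Then $\ell(C\Psi)=0$ if and only if
  $C\in\mathcal{Z}$. In this case $\rho'C=0$.
\end{proposition}

\begin{proof}
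  Elements of~$\mathcal{Z}$ commute with $L_1$ and~$L_2$, which proves
  sufficiency. Now let $\theta=C\Psi$ and $\ell\theta=0$.

  \textbf{Step~1.} Put $C_0=C$, $C_{k+1}=D_x^{-1}\circ[L_1,C_k]$ and
  $\theta_k=C_k\Psi$, so that $L_1\theta_k=D_x\theta_{k+1}$. If
  $\ell\theta_k=0$, then~\eqref{eq:ell} gives first
  $L_2\theta_k=D_z\theta_{k+1}$ and then
  $\ell\theta_{k+1}=[L_1,L_2]\theta_k=0$. So these relations hold for
  all~$k$. The orders of the~$C_k$ decrease, hence
  $\Theta=\sum_{k\ge0}\epsilon^{-k-1}\theta_k$ is well defined.
  By~\eqref{eq:eps}, $L_1'\Theta=-\theta_x$ and $L_2'\Theta=-\theta_z$.
  Writing~$\ell$ in terms of $L_1',L_2'$, we obtain
  \begin{equation*}
    \ell[\Psi',\Theta]=D_z[\theta_x,\Psi']-D_x[\theta_z,\Psi']
    =\beta(\Psi',\theta).
  \end{equation*}

  \textbf{Step~2.} Extend~$\rho'$ to~$W^m$ by
  \begin{equation}\label{eq:ext}
    \rho'(A\Psi)=(\rho'A)\Psi-\epsilon^{-1}A[\Psi',\Psi].
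  \end{equation}
  This respects the relation $L_1\Psi=0$, because $\rho'L_1=\ad\Psi'_x$ and
  $L_1[\Psi',\Psi]=\epsilon[\Psi'_x,\Psi]$. The same is true for~$L_2$. So the
  extension commutes with total derivatives. Applying it to $\ell\theta=0$, we
  get $\ell(\rho'\theta)=-\beta(\Psi',\theta)$. By Step~1 and
  Lemma~\ref{lem:inj}, $\rho'\theta=-[\Psi',\Theta]$, that is,
  \begin{equation*}
    \rho'C=\epsilon^{-1}[C,\ad\Psi']
    -\sum_{k\ge1}\epsilon^{-k-1}\ad\Psi'\circ C_k.
  \end{equation*}
  In each degree in~$\xi$ the sum is finite, and the coefficients of the
  powers of~$\epsilon$ do not contain~$\mu$. By~\eqref{eq:reg} they all
  vanish, and so does~$\rho'C$. By~(B), $C$ is a function~$c$. Then~$C_1$ is a
  scalar operator with $\ad\Psi'\circ C_1=0$, so $C_1=0$. Thus
  $L_1\theta=L_2\theta=0$, which is~\eqref{eq:Z}.
\end{proof}

By a \emph{derivation} of~$\mathfrak{g}$ we mean a matrix differential
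operator~$\delta$ in $D_{x^1},\dots,D_{x^d}$, with coefficients
in~$K(\lambda)$, such that $[\delta,\ad f]=\ad(\delta f)$. Put $\kappa=1$ if
$z=y$ and $\kappa=0$ otherwise.

\begin{theorem}\label{thm:main}
  Let $\mathfrak{g}$ satisfy \textup{(A)--(C)}, and let~$\phi$ be a shadow in
  a tame covering over~\eqref{eq:E}. There exist a derivation~$\delta$
  of~$\mathfrak{g}$ and $c\in\mathcal{Z}$ such that
  $V=\delta+c\,\partial_\lambda$ satisfies
  \begin{equation}\label{eq:V}
    [V,L_1]=\ad\phi_x,\qquad [V,L_2]=\ad\phi_z-\kappa cL_1.
  \end{equation}
  The first relation alone determines $\delta$ and~$c$ uniquely.

  Conversely, \eqref{eq:V} implies $\ad(\ell\phi)=0$ for any $\phi\in K^m$.
  Under the first alternative in~\textup{(C)}, this means that~$\phi$ is a
  shadow.
\end{theorem}

\begin{proof}
  \textbf{Step~1} produces~$c$. Write $\rho\phi=P\Psi$ with $P\in\mathcal{P}$,
  and set
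  \begin{equation*}
    \alpha_1=L_1(P\Psi)+[\phi_x,\Psi],\qquad
    \alpha_2=L_2(P\Psi)+[\phi_z,\Psi].
  \end{equation*}
  Applying~$\rho$ to $\ell\phi=0$ gives $\ell(P\Psi)+\beta(\phi,\Psi)=0$.
  By~\eqref{eq:ell} and~\eqref{eq:beta}, this says $D_z\alpha_1=D_x\alpha_2$.
  As~$D_x$ is invertible on~$W$, there is $\theta\in W^m$ with
  $\alpha_1=-D_x\theta$ and $\alpha_2=-D_z\theta$. Then
  $\ell\theta=L_2\alpha_1-L_1\alpha_2=-[\ell\phi,\Psi]=0$. By
  Proposition~\ref{prop:hom}, $\theta=c\Psi$ with $c\in\mathcal{Z}$. In
  particular,
  \begin{equation}\label{eq:P}
    [L_1,P]=-\ad\phi_x-D_x\circ c.
  \end{equation}

  Put $\delta=P+c_\lambda$. Differentiating~\eqref{eq:Z} in~$\lambda$, we find
  $L_1(c_\lambda\Psi)=c_x\Psi$ and $L_2(c_\lambda\Psi)=c_z\Psi$. Hence the
  operators
  \begin{equation*}
    [L_1,\delta]+\ad\phi_x+cD_x,\qquad
    [L_2,\delta]+\ad\phi_z+c(D_z-\kappa L_1)
  \end{equation*}
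  annihilate~$\Psi$. They belong to~$\mathcal{P}$, so they vanish. This
  is~\eqref{eq:V}.

  \textbf{Step~2} shows that~$\delta$ is a derivation. Let
  $\hat c=(c'-c)/\epsilon$, where $c'=c(\mu)$. We have four identities:
  \begin{align*}
    [L_1,[\ad\Psi',P]]
    &=\epsilon[\ad\Psi'_x,P]+\ad\big([\phi_x,\Psi']+c\Psi'_x\big),\\
    L_1(P'\Psi')&=\epsilon D_x(P'\Psi')-[\phi_x,\Psi']-D_x(c'\Psi'),\\
    L_1(\hat c\,\Psi')&=D_x(c'\Psi')-c\Psi'_x,\\
    [L_1,\rho'P]&=-[\ad\Psi'_x,P]-\ad D_x(P'\Psi').
  \end{align*}
  The first two follow from~\eqref{eq:eps} together with~\eqref{eq:P} and its
  primed copy. The third uses $(D_y-\lambda D_x)\hat c=c'_x$. The fourth
  is~$\rho'$ applied to~\eqref{eq:P}, with $\rho'\phi=P'\Psi'$ and $\rho'c=0$.
  Together they show that the element
  \begin{equation*}
    [\ad\Psi',P]+\ad(P'\Psi'+\hat c\,\Psi')+\epsilon\,\rho'P
  \end{equation*}
  of~$\mathcal{B}$ commutes with~$L_1$. By Lemma~\ref{lem:inj}, it is zero.
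  By~\eqref{eq:reg} we may set $\mu=\lambda$ in it. Renaming~$\Psi'$ as~$f$,
  we obtain
  \begin{equation*}
    [\delta,\ad f]=\ad(\delta f).
  \end{equation*}

  Each $\xi$-homogeneous component of the left-hand side contains only
  finitely many derivatives of~$f$. So the coefficients of $\ad(\delta f)$ are
  differential expressions in~$f$. By~(C), either~$\delta$ is a differential
  operator, or both $D_{x^1}\circ\delta$ and $D_{x^2}\circ\delta$ are. In the
  second case, suppose that~$\delta_j$ is the highest non-polynomial component
  of an entry of~$\delta$. Then $\xi_1\delta_j$ and $\xi_2\delta_j$ are both
  polynomials, which is impossible. So~$\delta$ is differential.

  \textbf{Step~3} is uniqueness. Let $[V,L_1]=0$, that is,
  $[L_1,\delta]=-cD_x$. As in Step~2,
  \begin{gather*}
    [L_1,\rho'\delta]=-[\ad\Psi'_x,\delta],\qquad
    [L_1,c\ad\Psi']=\epsilon c\ad\Psi'_x,\\
    [L_1,[\ad\Psi',\delta]]=\epsilon[\ad\Psi'_x,\delta]+c\ad\Psi'_x.
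  \end{gather*}
  Lemma~\ref{lem:inj} yields
  $\epsilon^2\rho'\delta+\epsilon[\ad\Psi',\delta]-c\ad\Psi'=0$.
  By~\eqref{eq:reg}, first $c=0$ and then $[\ad f,\delta]=0$. So
  $\ad(\delta f)=0$, and $\delta=0$ by~(C).

  Finally, \eqref{eq:V} and the Jacobi identity give
  $0=[V,[L_1,L_2]]=\ad(L_1\phi_z-L_2\phi_x)$, which proves the converse.
\end{proof}

\section{The two-component equation and its shadows}\label{sec:PM}

Let now $d=1$, $z=y$, and let~$\mathfrak{g}$ be given by~\eqref{eq:ad}, so
that $U=(u,v)$ solves~\eqref{eq:PM}. Put $e=(1,0)$. Since $\ad e=D_x$, we have
$\mathcal{Z}=\Bbbk(\lambda)$. We need three of the symmetries from~\cite{K}:
\begin{equation*}
  \phi_1=yU_x-2xe,\qquad \phi_7=(0,v),\qquad \phi_8=(0,u_{xxx}).
\end{equation*}

\subsection{The type of a shadow}

The operators $Ef=(0,f^v)$ and $\Gamma f=(0,f^u_{xxx})$ are derivations
of~$\mathfrak{g}$. The second one is the Gelfand-Fuks cocycle with values in
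quadratic differentials, and the next lemma is a variant of a classical
computation, see~\cite{Fuks}.

\begin{lemma}\label{lem:der}
  Every derivation of~$\mathfrak{g}$ can be written uniquely as
  $\ad H+aE+b\Gamma$ with $H\in K(\lambda)^2$ and $a_x=b_x=0$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:ad}, there is a unique~$H$ such that the first column of
  $\delta-\ad H$ has no term of order one. Subtract~$\ad H$. Then
  $\delta(xe)=x\delta(e)$. We have $\ad(xe)=xD_x+\Delta$ with
  $\Delta=\diag(-1,2)$. Applying~$\delta$ to $[e,xe]=e$ gives
  $\Delta\delta(e)=0$. So~$\delta$ annihilates $e$ and~$xe$, and thus commutes
  with~$D_x$ and $xD_x+\Delta$. Its $(i,j)$ entry is therefore a multiple of
  $D_x^{\Delta_i-\Delta_j}$ with a coefficient annihilated by~$D_x$. The
  $(1,2)$ entry vanishes because~$\delta$ is differential, and the $(1,1)$
  entry because $\delta(e)=0$.
\end{proof}

\begin{theorem}\label{thm:type}
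  A column $\phi\in K^2$ is a shadow if and only if there are
  $a,b,c\in\Bbbk(\lambda)$ and $H\in K(\lambda)^2$ such that
  \begin{equation}\label{eq:H}
    L_1H=D_x(\phi^*-\phi),\quad L_2H=D_y(\phi^*-\phi),\qquad
    \phi^*=a\phi_7+b\phi_8+c\phi_1.
  \end{equation}
  These data are uniquely determined by~$\phi$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:der}, the operator of Theorem~\ref{thm:main} is uniquely
  written as
  \begin{equation*}
    V=\ad H+aE+b\Gamma+c(\partial_\lambda+\ad(ye)).
  \end{equation*}
  The operators $E$ and~$\Gamma$ satisfy~\eqref{eq:V} for $\phi_7=EU$ and
  $\phi_8=\Gamma U$. The operator $\partial_\lambda+\ad(ye)$ does so
  for~$\phi_1$, because
  \begin{equation}\label{eq:ye}
    L_1(ye)=e-yU_{xx},\qquad L_2(ye)=-\lambda e-yU_{xy}.
  \end{equation}
  Hence the $E$- and $\Gamma$-components of~\eqref{eq:V} say that $a$ and~$b$
  are annihilated by~$D_y$ and~$D_t$, and the inner components
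  are~\eqref{eq:H}.
\end{proof}

We call $(a,b,c)$ the \emph{type} of~$\phi$. By uniqueness, it does not change
when the tame covering is enlarged.

\subsection{The residue formula}

A point~$\nu$ is \emph{admissible} if $\nu=\infty$, or if $\nu\in K$ and
\begin{equation}\label{eq:nu}
  \nu_y=(\nu-u_x)\nu_x,\qquad \nu_t=\nu\nu_y-u_y\nu_x.
\end{equation}
Constants are admissible. Put $K_\nu=K((\lambda-\nu))$ and
$K_\infty=K((\lambda^{-1}))$. Let $\res_\nu S$ be the residue of
$S\,d\lambda$, so that $\res_\infty\lambda^{-1}=-1$. It commutes with total
derivatives, also for a nonconstant~$\nu$, since $\lambda$-derivatives have no
residue. Set
\begin{equation*}
  Y_1^{(k)}=D_y-(\lambda-u_x)D_x+ku_{xx},\qquad
  Y_2^{(k)}=D_t-\lambda D_y+u_yD_x+ku_{xy}.
\end{equation*}
A \emph{first integral} at~$\nu$ is an element of~$K_\nu$ annihilated by
$Y_1^{(0)}$ and~$Y_2^{(0)}$.

\begin{lemma}\label{lem:wave}
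  Let~$\nu$ be admissible and let~$\phi$ be a shadow. In a larger tame
  covering there are a first integral~$\psi$ at~$\nu$ with $\psi_x\neq0$, and
  series $G\in K_\nu$, $T\in K_\nu^2$, such that
  \begin{equation*}
    Y_1^{(2)}G=v_x,\quad Y_2^{(2)}G=v_y,\qquad
    L_1T=-\phi_x,\quad L_2T=-\phi_y.
  \end{equation*}
  Moreover, $\res_\nu T=0$ for a finite~$\nu$, and $\res_\infty T=-\phi$.
\end{lemma}

\begin{proof}
  For a finite~$\nu$, take power series in $\lambda-\nu$. Let their
  coefficients, together with the $x$-derivatives of these, be new nonlocal
  variables. The equations define $D_y$ and~$D_t$ on them. These derivations
  commute because $[Y_1^{(0)},Y_2^{(0)}]=0$, $[L_1,L_2]=0$ and
  $\ell\phi_7=\ell\phi=0$. By~\eqref{eq:nu},
  $Y_1^{(0)}(\lambda-\nu)=\nu_x(\lambda-\nu)$. So the equation for a
  coefficient of $\psi$, $G$, $T^u$ or~$T^v$ contains no higher coefficient of
  the same series, and only the equations for~$T^v$ involve another series,
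  namely~$T^u$. By Section~\ref{sec:tame}, the covering is tame.

  At infinity, put $T=\sum_{k\geq0}T_k\lambda^{-k-1}$ with $T_0=\phi$ and
  \begin{equation}\label{eq:Tk}
    D_xT_{k+1}=\nabla_1T_k,\qquad D_yT_{k+1}=\nabla_2T_k.
  \end{equation}
  This system is compatible when $\ell T_k=0$, and then
  $\ell T_{k+1}=[\nabla_1,\nabla_2]T_k=0$. We get a tower of two-component
  conservation laws. For $\phi=\phi_7$ one may take $T^u=0$, and this gives
  $G=-T^v$. The same recursion for the operators~$Y_i^{(0)}$ gives the known
  series $\psi=\lambda^2t+\lambda y+x+u\lambda^{-1}+\cdots$, cf.~\cite{BKMV2}.
\end{proof}

Any function of $\lambda$ and~$\psi$ that can be expanded in~$K_\nu$ is again
a first integral. Let
$\{\psi,x\}=\psi_{xxx}/\psi_x-\frac32(\psi_{xx}/\psi_x)^2$ be the Schwarzian
derivative, and write $F\cdot G=FG_x+2F_xG$.

\begin{theorem}\label{thm:res}
  Every shadow of~\eqref{eq:PM} in a tame covering has, in a larger tame
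  covering, the form
  \begin{equation}\label{eq:res}
    \begin{aligned}
      \phi^u&=\sum_{\nu\in\Sigma}\res_\nu F,\qquad
      F=\frac{h-c\psi_\lambda}{\psi_x},\\
      \phi^v&=\sum_{\nu\in\Sigma}\res_\nu
      \big(F\cdot G+g\psi_x^2+aG-b\{\psi,x\}+cG_\lambda\big).
    \end{aligned}
  \end{equation}
  Here $a,b,c\in\Bbbk(\lambda)$, and~$\Sigma$ is a finite set of admissible
  points that contains~$\infty$ and the poles of $a,b,c$. At each~$\nu$, the
  series $\psi,G$ are as in Lemma~\ref{lem:wave}, and $g,h$ are first
  integrals. Conversely, every expression~\eqref{eq:res} is a shadow of type
  $(a,b,c)$.
\end{theorem}

\begin{proof}
  \textbf{Step~1.} We find all solutions $S\in K_\nu^2$ of
  \begin{equation}\label{eq:S}
    L_1S=D_x\phi^*,\qquad L_2S=D_y\phi^*.
  \end{equation}
  By~\eqref{eq:ad} and the equations for~$G$, for any $F,J\in K_\nu$
  \begin{equation*}
    L_i(F,\,F\cdot G+J)=
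    \big(Y_i^{(-1)}F,\ (Y_i^{(-1)}F)\cdot G+Y_i^{(2)}J\big).
  \end{equation*}
  Since $Y_i^{(k)}\psi_x^k=0$, the solutions of the homogeneous system are
  given by $F=h/\psi_x$, $J=g\psi_x^2$ with first integrals $g,h$.

  For $\phi^*=\phi_7$, a particular solution is $(0,G)$. A variation
  $A\psi_x$ of~$\psi$ changes the Schwarzian by $A\cdot\{\psi,x\}+A_{xxx}$.
  Apply this to $(D_y-\lambda D_x)\psi=-u_x\psi_x$ and
  $(D_t-\lambda D_y)\psi=-u_y\psi_x$. It shows that $(0,-\{\psi,x\})$ is a
  solution for $\phi^*=\phi_8$.

  For $\phi^*=\phi_1$, take $F=-\psi_\lambda/\psi_x$ and $J=G_\lambda$.
  Differentiating the equations for $\psi$ and~$G$ in~$\lambda$, we get
  \begin{gather*}
    Y_1^{(-1)}F=-1,\qquad Y_2^{(-1)}F=u_x-\lambda,\\
    Y_1^{(2)}J=G_x,\qquad Y_2^{(2)}J=G_y=(\lambda-u_x)\cdot G+v_x.
  \end{gather*}
  So $L_1$ and~$L_2$ send $(F,F\cdot G+J)$ to $-e$ and $U_x-\lambda e$.
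  By~\eqref{eq:ye}, subtracting~$ye$ gives a solution.

  Thus the general solution of~\eqref{eq:S} is the column under the residue
  signs in~\eqref{eq:res} minus~$cye$. The last term is rational, and its
  residues over~$\Sigma$ add up to zero. Hence~\eqref{eq:res} means that
  $\phi=\sum\res_\nu S_\nu$ for some solutions~$S_\nu$ of~\eqref{eq:S}.

  \textbf{Step~2.} Let~$\phi$ be a shadow, with $H,a,b,c$ as in
  Theorem~\ref{thm:type}. Shrink the polydisc so that the finite poles of
  these functions belong to~$K$, and let~$\Sigma$ consist of these poles
  and~$\infty$. The poles of $a,b,c$ are algebraic over~$\Bbbk$, so they are
  constants. Let~$\nu$ be any other finite pole. Take the first component
  of~$H$ that is singular at~$\nu$, with a pole of order~$r$. Since~$L_i$ is
  triangular, \eqref{eq:H} shows that the corresponding operators~$Y_i^{(k)}$
  send this component to functions regular at~$\nu$. The coefficients of
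  $(\lambda-\nu)^{-r-1}$ give~\eqref{eq:nu}. So~$\nu$ is admissible.

  Put $S_\nu=H-T_\nu$, with~$T_\nu$ from Lemma~\ref{lem:wave}. These series
  solve~\eqref{eq:S}. The residues of the rational column~$H$ add up to zero,
  so $\sum\res_\nu S_\nu=\phi$.

  \textbf{Step~3.} Conversely, let $\phi=\sum\res_\nu S_\nu$. Let~$H$ be the
  sum of the principal parts of the~$S_\nu$ at finite points and of the
  polynomial part of~$S_\infty$. The rational column $L_1H-D_x\phi^*$ has the
  expansion $L_1(H-S_\nu)$ at~$\nu$, so it has no finite poles. Since
  $H-S_\infty=\phi\lambda^{-1}+O(\lambda^{-2})$, its value at infinity
  is~$-\phi_x$. Hence it equals~$-\phi_x$. The same argument applies to~$L_2$,
  and~\eqref{eq:H} follows.
\end{proof}

\begin{remark}
  Take $\Sigma=\{\infty\}$ and $b=\lambda^k$, with all other data zero. Then
  $\phi=(0,s_k)$, where $\{\psi,x\}=\sum s_k\lambda^{-k-1}$. One finds
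  \begin{equation*}
    s_0=u_{xxx},\qquad s_1=u_{xxy}+u_xu_{xxx}+\tfrac12u_{xx}^2,
  \end{equation*}
  which are the higher symmetries $\phi_8$ and~$\phi_9$ of~\cite{K}. The
  remaining third order symmetries are obtained there from these by recursion.
  So they all come from the outer derivation~$\Gamma$. For
  System~\eqref{eq:PM}, this answers the question of~\cite{KM} quoted in the
  Introduction.
\end{remark}

\begin{remark}
  Nonconstant poles do occur. Consider the covering with nonlocal variables
  $\nu$, $r$ and their $x$-derivatives, defined by~\eqref{eq:nu} and
  \begin{equation*}
    r_y=(\nu-u_x)r_x+(\nu_x-2u_{xx})r,\qquad
    r_t=\nu r_y-u_yr_x+(\nu_y-2u_{xy})r.
  \end{equation*}
  These equations say that $L_1H$ and $L_2H$ have no pole for
  $H=(0,r/(\lambda-\nu))$, and they are compatible because $[L_1,L_2]=0$. Then
  $\phi=(0,r)$ satisfies~\eqref{eq:H} with $a=b=c=0$. Since~$H$ is unique,
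  this shadow cannot be obtained from expansions at constant points and
  at~$\infty$.
\end{remark}

\section{Recursion operators and their action on shadows}\label{sec:rec}

Let~$\mathcal{R}$ be the recursion operator that takes~$T_k$ to~$T_{k+1}$
in~\eqref{eq:Tk}. In the notation of~\cite{K}, $\mathcal{R}=-\mathcal{R}_1$.
Its values are defined up to a column annihilated by $D_x$ and~$D_y$.

\begin{proposition}\label{prop:act}
  The operator~$\mathcal{R}$ multiplies the data $a,b,c,g,h$
  in~\eqref{eq:res} by~$\lambda$. The shadows $\mathcal{R}^k\phi_j$, with
  $k\geq0$ and $j=1,7,8$, are linearly independent modulo shadows of type
  zero. For any shadow~$\phi$ there are polynomials $p_0\neq0$, $p_1$, $p_7$,
  $p_8$ over~$\Bbbk$ such that
  \begin{equation*}
    p_0(\mathcal{R})\phi-p_1(\mathcal{R})\phi_1-p_7(\mathcal{R})\phi_7
    -p_8(\mathcal{R})\phi_8
  \end{equation*}
  is a finite sum of residues of formal solutions of $L_1S=L_2S=0$.
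\end{proposition}

\begin{proof}
  By~\eqref{eq:S}, $\nabla_1S_\nu=D_x(\lambda S_\nu+\phi^*)$ and
  $\nabla_2S_\nu=D_y(\lambda S_\nu+\phi^*)$. The residues of~$\phi^*$ add up
  to zero, so $\mathcal{R}\phi=\sum\res_\nu\lambda S_\nu$. By~\eqref{eq:H},
  the ambiguity in $\mathcal{R}\phi$ has type zero. The types of
  $\mathcal{R}^k\phi_7$, $\mathcal{R}^k\phi_8$, $\mathcal{R}^k\phi_1$ are
  therefore $\lambda^k$ times the three unit vectors. For the last claim,
  let~$p_0$ be a common denominator of $a,b,c$, and let $p_7,p_8,p_1$ be the
  numerators.
\end{proof}

Following~\cite{Mar,K}, we now regard recursion operators as fiber-wise linear
shadows in linear coverings over the tangent equation~$\mathcal{TE}$. Their
coefficients may lie in the field~$K$ of any tame covering. The fiber-wise
linear functions on~$\mathcal{TE}$ form the module~$M$, and those on the
covering form a module $N\supset M$. We assume that $N/M$ is torsion. A
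recursion operator is then a column $\Phi\in N^2$ with $\ell\Phi=0$.

Call~$\Phi$ \emph{queer} if its components are torsion. This means that its
values obey noncharacteristic linear equations in which the symmetry acted
upon does not appear.

\begin{theorem}\label{thm:rec}
  Every recursion operator of~\eqref{eq:PM} is the sum of $c(\mathcal{R})$ and
  a queer operator, for a unique $c\in\Bbbk(\lambda)$. A queer operator is a
  shadow in a tame covering over~\eqref{eq:PM} itself, and so is given
  by~\eqref{eq:res}.
\end{theorem}

\begin{proof}
  By Propositions~\ref{prop:rho} and~\ref{prop:hom}, $\rho\Phi=c\Psi$ with
  $c\in\Bbbk(\lambda)$, and $c=0$ exactly when~$\Phi$ is queer. Call~$c$ the
  symbol of~$\Phi$. Composition with~$\mathcal{R}$ multiplies the symbol
  by~$\lambda$. For a constant~$\nu$, the system
  \begin{equation*}
    (\nabla_1-\nu D_x)\bar\Phi=\Phi_x,\qquad
    (\nabla_2-\nu D_y)\bar\Phi=\Phi_y
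  \end{equation*}
  is compatible by~\eqref{eq:ell} and defines
  $\bar\Phi=(\mathcal{R}-\nu)^{-1}\Phi$, with the symbol $c/(\lambda-\nu)$.
  Both constructions keep $N/M$ torsion. So $c(\mathcal{R})$ exists and has
  the symbol~$c$. In the Whitney product of the two coverings,
  $\Phi-c(\mathcal{R})$ has zero symbol.

  The components of a queer operator generate a torsion submodule of~$N$.
  Taking a $K$-basis of it for nonlocal variables, we get a tame covering
  over~\eqref{eq:PM} in which~$\Phi$ is a shadow.
\end{proof}

Let us locate the operators of~\cite{K}, keeping the notation $p$, $q$, $w_i$,
$\Phi_i$ of that paper. The defining relations of $w_1$ and~$w_3$ give
$D_xw_1=2u_xp_x+p_y$ and
\begin{equation*}
  D_x(\Phi_2^u-u_yp+u_xw_1)=p_t+2u_xp_y+3u_x^2p_x-2u_{xy}p.
\end{equation*}
Apply~$\rho$ and compare leading terms by~\eqref{eq:par}:
\begin{equation*}
  c-u_y+u_x(\lambda+u_x)=(\lambda^2-\lambda u_x-u_y)+2u_x(\lambda-u_x)+3u_x^2.
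\end{equation*}
So $c=\lambda^2$, and $\mathcal{R}_2=\mathcal{R}_1^2$ modulo a queer operator.
In~\cite{K} this was observed for the action on local symmetries.

Next, the defining relations of $w_1,w_2,w_5,w_6$ show that $D_x$ and~$D_y$
annihilate
\begin{equation*}
  r_1=w_{1,t}+w_5-2u_xp_t,\qquad r_2=w_{2,t}-w_6+v_xp_t+u_xq_t.
\end{equation*}
These elements are torsion, and they can replace the arbitrary function
$\vartheta(t)$ in any symmetry~$\phi_j[\vartheta]$. This is the origin of the
queer operators of~\cite{K}. For instance, $\Phi_5=\phi_4[fr_2]$,
$\Phi_7=\phi_3[fr_2]$ and $\Phi_{10}=-\frac12\phi_{15}[fr_1]$, where $f=f(t)$.

\section{Discussion}\label{sec:disc}

\subsection{Lie brackets}

The type is compatible with the commutator of nonlocal symmetries.

\begin{proposition}
  Consider a tame covering over~\eqref{eq:PM} with $\Bbbk=\mathbb{C}$. Send
  each of its symmetries to $-(aE+b\Gamma+c\,\partial_\lambda)$, where
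  $(a,b,c)$ is the type of its shadow. This is a homomorphism to the Lie
  algebra
  \begin{equation*}
    \mathbb{C}(\lambda)\partial_\lambda\ltimes
    \big(\mathbb{C}(\lambda)E\oplus\mathbb{C}(\lambda)\Gamma\big),
    \qquad [E,\Gamma]=\Gamma.
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $X$, $\bar X$ be symmetries, and let $V$, $\bar V$ be the operators
  attached to their shadows. Then $X-V$ and $\bar X-\bar V$ commute
  with~$L_1$, and so does their commutator. By the uniqueness in
  Theorem~\ref{thm:main}, the operator attached to $[X,\bar X]$ is
  $[X,\bar V]-[\bar X,V]-[V,\bar V]$. The first two terms are inner
  derivations, because the types lie in $\mathbb{C}(\lambda)^3$.
\end{proof}

For example, $-[\partial_\lambda,\lambda^k\Gamma]=-k\lambda^{k-1}\Gamma$
matches the relations $\{\phi_1,\phi_{8+k}\}=-k\phi_{7+k}$, $1\le k\le6$,
computed in~\cite{K}.

\subsection{The Yang-Mills case}

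Let $d=2$, $z=x^2$, and let the bracket come from a simple Lie algebra. By
Whitehead's lemma, a derivation~$\delta$ coincides with some~$\ad H$ on
constant columns. By Schur's lemma, $\delta-\ad H$ is a scalar operator. It
obeys the Leibniz rule, so it is a vector field. Theorem~\ref{thm:main} thus
gives
\begin{equation*}
  V=\ad H+X^1D_x+X^2D_z+c\,\partial_\lambda.
\end{equation*}
By~\eqref{eq:V}, the vector field part commutes with $D_y-\lambda D_x$ and
$D_t-\lambda D_z$, so it descends to the twistor space. Gauge transformations
and twistor vector fields are the two known sources of hidden
symmetries~\cite{UN,PP,Iv,Pop}. We see that they account for every shadow in
every tame covering, and that~$V$ is always rational in~$\lambda$.

\subsection{On the tameness assumption}\label{sec:sharp}

The assumption cannot be dropped. In the tangent covering over~\eqref{eq:PM}
with even fibers, the column of fiber coordinates is a shadow. Suppose that it
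satisfies~\eqref{eq:H}. Linearize~\eqref{eq:H} along the fibers and
substitute~$\Psi'$ for the variation. We get $L_1(A\Psi')=-\Psi'_x$, where~$A$
is a differential operator rational in~$\lambda$. Since~$L_1$ multiplies
leading terms by $\epsilon\xi_1'$, this forces $A\Psi'=-\epsilon^{-1}\Psi'$.
But $A\Psi'$ has no pole at $\epsilon=0$.

Only shadows with this much freedom are left out. Suppose that the nonlocal
variables of a covering over~\eqref{eq:PM} are derivatives of a shadow~$\phi$.
Let $d_v\phi^u$ obey, modulo~$M$, a linear differential relation that does not
follow from the first linearized equation. Let the same hold for $d_v\phi^v$,
modulo $M+\mathcal{D}\,d_v\phi^u$, and the second equation. The diagonal
entries of~$\ell$ have the symbol~$\sigma$. Reducing the two relations by
them, we arrive at operators from~$\mathcal{S}$, so the covering is tame.

Our results concern shadows. We have not studied which shadows lift to
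symmetries of a prescribed covering, nor coverings that are smooth but not
analytic.

\appendix

\section{Verification of the conditions (A)--(C)}\label{sec:app}

For~\eqref{eq:ad}, take $\chi(f)=f^uD$, $n_1=0$ and $n_2=1$. The coefficients
of~$D$ in the first column are $f^u$ and~$-2f^v$. This gives (A) and~(C) in
the first two examples. For the Poisson bracket,
$\ad f=\chi(f)=f_xD_z-f_zD_x$. For a simple Lie algebra, $\chi=0$ and~$\ad$ is
injective. It remains to check~(B). Let~$C$ commute with~$\ad f$.

\emph{The scalar examples.} The principal symbol~$c$ of~$C$ satisfies
\begin{equation*}
  \sum_j\frac{\partial c}{\partial\xi_j}D_{x^j}(\chi(f)\cdot\xi)=\chi(f)(c).
\end{equation*}
The terms with the highest derivatives of~$f$ show that~$c$ does not depend
on~$\xi$. So~$c$ is a function with $\chi(f)(c)=0$, and it commutes
with~$\ad f$. The operator $C-c$ has negative order and also commutes
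with~$\ad f$. By the same argument, it is zero.

\emph{A simple Lie algebra.} Taking~$f$ constant and using Schur's lemma, we
see that~$C$ is a scalar operator. It then commutes with the multiplication by
an arbitrary function, so it is a function.

\emph{The bracket~\eqref{eq:ad}.} The choice $f=(0,1)$ gives $C_{12}=0$ and
$C_{22}D=DC_{11}$. Now let $f^v=0$. By the scalar case, $C_{11}$ is a
function~$c$ with $D(c)=0$. So $C_{22}=c$ as well. The last entry satisfies
\begin{equation*}
  C_{21}\circ(f^uD-D(f^u))=(f^uD+2D(f^u))\circ C_{21}.
\end{equation*}
The choices $f^u=1$ and $f^u=x^k$ show that the symbol of~$C_{21}$ is
annihilated by~$D$ and is homogeneous of degree three in~$\xi_k$. Thus
$C_{21}=AD^3$, where~$A$ commutes with $D$ and~$x^k$. For $f^u=(x^k)^3$ the
relation becomes $12AD=0$. Hence $C_{21}=0$ and $C=c$.

\end{document}
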